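\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{{\bar{R}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ideals in one and a half steps]{A short proof that additive subgroups generate ideals in one and a half steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Krupi\'nski and Rzepecki. The first says that if $H$ is an $A$-definable additive subgroup of finite index in a definable ring $R$, then some $A$-definable two-sided ideal of finite index lies in $H+R\cdot H$. The second describes the connected component $\RR^{00}_A$ in terms of $(\RR,+)^{00}_A$. We obtain it in the sharp form found later by Krupi\'nski: $(\RR,+)^{00}_A+\RR\cdot(\RR,+)^{00}_A=\RR^{00}_A$ for every definable ring. Both theorems are read off from one elementary lemma on the translations preserving $H+R\cdot H$, which is proved by expanding a single product.
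\end{abstract}

\maketitle

\section{Introduction}

This note is about passing from a large additive subgroup of a ring to a large ideal with as few ring operations as possible. Rings are associative, but need not be commutative or unital, and $X\cdot Y$ is the set of products $xy$ with $x\in X$ and $y\in Y$ (no sums are taken). The algebraic form of the result is the following theorem of Krupi\'nski and Rzepecki \cite[Theorem 1.1]{KR22}.

\begin{theorem}\label{thm:algebraic}
Suppose that a ring $R$ is $\emptyset$-definable in a structure $M$, that $A\subseteq M$, and that $H\leq (R,+)$ is $A$-definable and of finite index. Then $R$ has an $A$-definable two-sided ideal $J$ of finite index with $J\subseteq H+R\cdot H$.
\end{theorem}

The model-theoretic form concerns the interpretation $\RR$ of $R$ in a monster model. It compares the connected components of the ring $\RR$, introduced in \cite{GJK} to compute Bohr compactifications of matrix groups, with those of its additive group. The definitions are recalled in Section~\ref{sec:prelim}.

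\begin{theorem}\label{thm:main}
Let $R$ be any $\emptyset$-definable ring and $A$ a small set of parameters.
\begin{enumerate}
\item For each $*\in\{0,00,000\}$,
\[
(\RR,+)^{*}_A+\RR\cdot(\RR,+)^{*}_A=\RR^{*}_A.
\]
\item $\RR^{00}_A=\RR^{000}_A$. If $R$ is unital (or just left or right s-unital) or has positive characteristic, then both are equal to $\RR^0_A$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{KR22}, namely Theorem 1.2 there. That theorem gives (1) with $*=00$ in positive characteristic, the same equality with a second summand $\RR\cdot(\RR,+)^{00}_A$ for unital rings, and (2) for these two classes; see Remark~\ref{rem:variants}. The case $*=0$ is \cite[Theorem 1.5]{KR22}. The statement for arbitrary rings, without the extra summand, is due to Krupi\'nski \cite{Kru24}, who also extended it to approximate subrings. So our contribution is the proof.

In \cite{KR22}, the key step is to show that the cosets of $H$ which meet $R\cdot K$ for every finite index subgroup $K$ form a group. This is done by minimizing a bound on the indices of certain kernels and distinguishing two cases, according to whether these kernels are coset-independent. Further arguments produce a definable ideal. The component $(\RR,+)^{00}_A$ is then reached by reducing to positive characteristic, where it coincides with $(\RR,+)^0_A$. This reduction is responsible both for the hypotheses on $R$ and for the extra summand. The proof in \cite[Section 4]{Kru24}, as we recall it, elaborates on the same key step, with thickness of definable sets in the role of the index. A further sharpening for approximate subrings, by Krupi\'nski and M.~Rzepecki, is announced in \cite{KM26}; we have not seen its proof.

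We work instead with the group of translations preserving $H+R\cdot H$. That this group contains a large ideal comes from the congruence
\[
rx+sy\equiv(r-t)(x+y)\pmod H,
\]
which holds whenever $tx\in H$ and $ty\equiv(r-s)y$. The point is that $y$ and $t$ can be drawn from short lists fixed in advance, so the requirement $tx\in H$ only confines $x$ to a large subgroup. Merging two products into one is also the aim of \cite[Lemma 4.4]{KR22}, but here it takes no minimization and no case distinction. The argument is the same for finite and for bounded index, so no reduction to positive characteristic is needed. Finally, the ideal is given by an explicit formula, from which its definability can be read off.

Theorems~\ref{thm:algebraic} and~\ref{thm:main}(1) are proved from scratch. Theorem~\ref{thm:main}(2) needs in addition two background facts, which are also used in \cite{KR22}.

\subsection*{Structure of the paper}
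Section~\ref{sec:prelim} fixes notation and records the two background facts. Both theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:final}, we note that the same congruence yields an explicit bound on the index of an ideal in $H+R\cdot H$.

\section{Preliminaries}\label{sec:prelim}

For a ring $R$, put $R^1\coloneqq R\cup\{1\}$, where $1$ is a formal symbol acting as the identity. We call $R$ \emph{left} [\emph{right}] \emph{s-unital} if $x\in Rx$ [$x\in xR$] for all $x\in R$.

Let $\bar M\succ M$ be $\kappa$-saturated and strongly $\kappa$-homogeneous, where $\kappa$ is a strong limit cardinal greater than the sizes of $M$ and of its language. \emph{Small} and \emph{bounded} mean of size less than $\kappa$. Like finite cardinals, bounded cardinals are closed under sums, products and powers. For a ring $R$ which is $\emptyset$-definable in $M$ and a small $A\subseteq\bar M$, we write:
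\begin{itemize}
\item $\RR^0_A$ for the intersection of the $A$-definable two-sided ideals of finite index in $\RR$;
\item $\RR^{00}_A$ for the least $A$-type-definable two-sided ideal of bounded index;
\item $\RR^{000}_A$ for the least $A$-invariant, i.e.\ $\Aut(\bar M/A)$-invariant, two-sided ideal of bounded index.
\end{itemize}
The components $\bar G^0_A$, $\bar G^{00}_A$, $\bar G^{000}_A$ of a $\emptyset$-definable group $G$ are defined likewise, using subgroups.

We use some standard consequences of saturation and homogeneity. An $A$-invariant set which is [type-]definable over a small set is [type-]definable over $A$. A definable subgroup of bounded index has finite index. A definable set with boundedly many conjugates over $A$ has finitely many.

The next two facts are used only for Theorem~\ref{thm:main}(2). The first is a statement about groups. It cannot be bypassed, as it is what $\RR^{00}_A=\RR^{000}_A$ says when the multiplication is zero.

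\begin{fact}\label{fact:groups}
If $G$ is a $\emptyset$-definable abelian group, then $\bar G^{00}_A=\bar G^{000}_A$.
\end{fact}

Over a model, this is a case of \cite[Theorem 3.3]{KP19}. For general $A$, it is assembled as follows (cf.\ \cite[Section 2]{KR22}). Call a symmetric set $D\subseteq\bar G$ \emph{thick} if, for some $n$, every sequence of $n$ elements of $\bar G$ has two terms with difference in $D$. The $A$-definable thick sets are closed under finite intersections, and the intersection of all of them lies in $\bar G^{000}_A$ \cite[Lemmas 2.2 and 3.3]{Gis11}. By \cite[Theorem 12]{MW15} and \cite[Theorem 5.2]{Mas18}, the eightfold sum of any one of them contains $\bar G^{00}_A$. Compactness gives $\bar G^{00}_A\subseteq\bar G^{000}_A$, and the other inclusion is trivial.

The second fact is the classical profiniteness of compact rings \cite{Anz43} in model-theoretic form; see \cite[Proposition 3.6]{GJK} and \cite[Corollary 2.10]{KR22}. We include the usual argument for completeness.

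\begin{fact}\label{fact:profinite}
If $R$ is left or right s-unital or has positive characteristic, then $\RR^{00}_A=\RR^0_A$.
\end{fact}

\begin{proof}
Clearly $N\coloneqq\RR^{00}_A\subseteq\RR^0_A$. Let $a\in\RR\setminus N$. The group $(\RR/N,+)$ is compact Hausdorff in the logic topology, whose closed sets are those with type-definable preimage. So it has a continuous character $\chi$, which we view as a map from $\RR$ to the unit circle, with $\chi(a)\neq1$.

The image of $\chi$ is finite. In positive characteristic this is obvious. Otherwise, say $R$ (hence $\RR$) is left s-unital, and take a definable $D$ with $\ker\chi\subseteq D\subseteq\{x:\operatorname{Re}\chi(x)>0\}$. The open right half of the circle contains no nontrivial subgroup, so $\{x:\RR x\subseteq\ker\chi\}=\{x:\RR x\subseteq D\}$. This subgroup is definable and contains $N$, so it has finite index. It lies in $\ker\chi$, as $x\in\RR x$.

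Thus $\ker\chi$ and its complement are type-definable, hence definable. The conjugates of $\ker\chi$ over $A$ contain $N$, so there are boundedly, and therefore finitely, many. Let $L$ be their intersection. Then $\{x:\RR^1x\RR^1\subseteq L\}$ is an $A$-definable two-sided ideal which contains $N$ and omits $a$. So $a\notin\RR^0_A$.
\end{proof}

\section{Main results}\label{sec:main}

The following lemma involves no definability.

\begin{lemma}\label{lem:main}
Let $R$ be a ring and $H\leq(R,+)$ a subgroup of finite [bounded] index. Put $S\coloneqq H+R\cdot H$. Then
\[
J\coloneqq\{x\in R: uxv+S\subseteq S\text{ for all }u,v\in R^1\}
\]
is a two-sided ideal of finite [bounded] index, and $J\subseteq S$.
\end{lemma}

\begin{proof}
Since $0\in S=-S=S+H$, the set $P\coloneqq\{z\in R:z+S\subseteq S\}$ is a subgroup with $H\subseteq P\subseteq S$. Hence $I\coloneqq\{x:R^1x\subseteq P\}$ is a left ideal, $J=\{x:R^1xR^1\subseteq P\}$ is a two-sided ideal, and $J\subseteq I\subseteq S$. Only the index is at issue. Write $\equiv$ for congruence modulo $H$.

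Picking one product from each coset of $H$ which meets $R\cdot H$, we get a finite [bounded] set $Y\subseteq H$ with $S=H+R\cdot Y$. Doing the same with $Ry$ for each $y\in Y$, we get a finite [bounded] set $F\subseteq R$ with $Ry\subseteq H+Fy$ for all $y\in Y$. The subgroup
\[
K\coloneqq\{x\in H:Fx\subseteq H\}
\]
is the kernel of a homomorphism $R\to R/H\times(R/H)^{F}$, so it has finite [bounded] index.

We claim that $K\subseteq I$. Let $x\in K$, $r,s\in R$ and $y\in Y$. Choose $t\in F$ with $ty\equiv(r-s)y$. Then $(r-t)x\equiv rx$ and $(r-t)y\equiv sy$, so
\begin{equation}\label{eq:key}\tag{$\dagger$}
rx+sy\equiv(r-t)(x+y)\in R\cdot H.
\end{equation}
Every element of $S$ is congruent to some such $sy$, so $rx+S\subseteq S$. Thus $Rx\subseteq P$. As also $x\in H\subseteq P$, the claim follows.

So $R/I$ is finite [bounded]. Finally, $J=\{x\in I:xR\subseteq I\}$ is the kernel of the homomorphism $I\to\End(R/I,+)$ given by left multiplication. Hence $J$ has finite [bounded] index too.
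\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
If $H$ is $A$-definable, then so are the set $S$ and the ideal $J$ of Lemma~\ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $S$ and $J$ be given by Lemma~\ref{lem:main} for the ring $\RR$ and $H\coloneqq(\RR,+)^*_A$. The ideal $\RR^*_A$ contains $H$, so it contains $S$. We prove that $\RR^*_A\subseteq S$.

The ideal $J\subseteq S$ has bounded index, and it is $A$-invariant because $H$ is. This settles the case $*=000$.

For $*=00$, it remains to see that $J$ is type-definable over a small set. By compactness, $S$ is $A$-type-definable. Choose a small $S_0$ with $S=S_0+H$. Then $J$ is defined by the formulas
\[
(\forall u,v\in\RR^1)\ uxv+s\in D,
\]
where $s$ ranges over $S_0$ and $D$ over the $A$-definable supersets of $S$.

For $*=0$, compactness gives $S=\bigcap_L(L+\RR\cdot L)$, where $L$ ranges over the $A$-definable subgroups of finite index in $(\RR,+)$. Each term contains $\RR^0_A$ by Theorem~\ref{thm:algebraic}, applied in $\bar M$.

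(2) By Fact~\ref{fact:groups}, the left-hand side of (1) is the same for $*=00$ and $*=000$. The remaining assertion is Fact~\ref{fact:profinite}.
\end{proof}

\begin{remark}\label{rem:variants}
Let $H\coloneqq(\RR,+)^{00}_A$. Every set between $H+\RR\cdot H$ and the two-sided ideal generated by $H$ equals $\RR^{00}_A$. In particular,
\[
H+\RR\cdot H+\RR\cdot H=\RR^{00}_A,
\]
which is the equality in \cite[Theorem 1.2(1)]{KR22}. The same applies to $H+\RR^1\cdot H\cdot\RR^1$. It also applies to $H+\RR\cdot H\cdot\RR+\RR\cdot H\cdot\RR$ when $R$ is right s-unital, as then $\RR\cdot H\subseteq\RR\cdot H\cdot\RR$. Passing to the opposite ring gives the versions with $H\cdot\RR$. This covers all the variants listed in \cite[Corollaries 4.8 and 4.10]{KR22}.

Note also that a left ideal containing $(\RR,+)^*_A$ contains $\RR^*_A$ by Theorem~\ref{thm:main}(1), and symmetrically so does a right ideal. So defining the components by one-sided ideals would change nothing, as was first shown in \cite{GJK}.
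\end{remark}

\section{An algebraic refinement and final comments}\label{sec:final}

The summand $H$ cannot be dropped from Theorem~\ref{thm:algebraic}, even for $R=\mathbb Z[X]$ \cite[Lemma 8.1]{KR22}. However, if we do not insist on definability over $A$, the factor $H$ in $R\cdot H$ can be shrunk to one element. The choice of this element imitates the choice of a matrix of maximal rank in Flanders' work on spaces of matrices of bounded rank \cite{Fla62}.

\begin{proposition}
Let $R$ be a ring and $H\leq(R,+)$ a subgroup of finite index $n$. Put $m\coloneqq n^{1+\log_2n}$. For some $y\in H$, the group $H+Ry$ contains a left ideal of index at most $m$ and a two-sided ideal of index at most $m^{1+\log_2m}$.
\end{proposition}

\begin{proof}
Choose $y\in H$ with $H+Ry$ maximal under inclusion. The group $(H+Ry)/H$ is generated by the cosets of some $t_1y,\dots,t_dy$ with $d\leq\log_2n$. Let $F$ be the additive group generated by $t_1,\dots,t_d$. Then $Ry\subseteq H+Fy$, and $K\coloneqq\{x\in H:Fx\subseteq H\}$ has index at most $n^{1+d}\leq m$ in $R$.

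For $x\in K$, the computation \eqref{eq:key} gives $Rx+Ry\subseteq H+R(x+y)$. By maximality, $H+R(x+y)=H+Ry$, so $Rx\subseteq H+Ry$. Hence $H+Ry$ contains the left ideal $I$ generated by $K$. The two-sided ideal $\{x\in I:xR\subseteq I\}$ has index at most $|\End(R/I,+)|\leq m^{\log_2m}$ in $I$.
\end{proof}

Lastly, the case $*=000$ of Theorem~\ref{thm:main}(1) used only that $\Aut(\bar M/A)$ acts on $\RR$ by ring automorphisms. It therefore holds, with the same proof, for the ring generated in $\bar M$ by a $\emptyset$-definable approximate subring. The type-definability of the resulting ideal in that setting requires a further argument, for which we refer to \cite{Kru24}.

\end{document}
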